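\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\hdim}{{\rm dim}_h}
\newcommand{\Exp}{{\cal E}}

\begin{document}

\title{Dimension and H\"older exponents for Malliavin's diffusion
on circle homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The optimal H\"older exponent and the multifractal spectrum of
Malliavin's canonical Brownian motion on homeomorphisms of the circle
are determined. We also prove that the flow takes a fixed set of
Hausdorff dimension $D$ to a set of dimension $D/(D+(1-D)e^{t/2})$ at
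time $t$.
\end{abstract}

\section{Introduction}

The group of diffeomorphisms of the circle, taken modulo M\"obius
transformations, carries a canonical invariant metric, the $H^{3/2}$
or Weil--Petersson metric. Malliavin \cite{Mal} constructed the
corresponding Brownian motion as part of a program to find measures
associated with the Virasoro algebra. Through conformal welding it
also gives a diffusion on Jordan curves \cite{AMT}. The driving vector
field just fails to be Lipschitz. Consequently the process, which we
denote by $\psi_t$, has to be constructed in the group of
homeomorphisms.

Let us describe informally what it does to a short arc. The derivative
of the driving field is white in time and logarithmically correlated
in space. Over a very short time, $\psi_t$ should therefore resemble
the distribution function of a Gaussian multiplicative chaos, the kind
of homeomorphism studied in \cite{AJKS}. Over a time of order one the
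comparison breaks down. An arc that has been compressed feels more
Fourier modes of the field, and an arc that has been stretched feels
fewer. The logarithm of its length is not Gaussian, and the
correlation between two arcs depends on where the flow has taken them.

There are two basic questions about the regularity of $\psi_t$.
\begin{itemize}
\item What is its best H\"older exponent?
\item Which local exponents occur, on how large a set does each occur,
and what does $\psi_t$ do to the dimension of a set?
\end{itemize}
H\"older continuity, with an exponent that deteriorates in time, goes
back to Malliavin \cite{Mal} and was studied in detail by Fang
\cite{Fang} and by Airault and Ren \cite{AR}. The latter obtained an
explicit exponent which, up to the normalization of time, has the form
\begin{equation} \label{hminus}
 h_-(t)=\frac{1-\sqrt{1-e^{-t/2}}}{1+\sqrt{1-e^{-t/2}}}.
\end{equation}
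Estimates of this kind come from the motion of two points. They bound
the roughness of the flow but do not produce points at which it is
rough. We are not aware of an earlier proof of optimality, or of an
answer to the second question.

We answer both questions. With probability one, for all $t>0$ and on
every arc, the supremum of the H\"older exponents of $\psi_t$ is
\eqref{hminus}. For $h_-(t)<h<1/h_-(t)$, the points with local
exponent $h$ form a set of dimension
\[ 1-\frac{(\sqrt h-e^{t/4})^2}{e^{t/2}-1}. \]
Finally, if $A$ is a deterministic Borel set, then the dimension $D_t$
of $\psi_t(A)$ solves the logistic equation
\[ \partial_t D_t=-\tfrac12\,D_t\,(1-D_t). \]
This takes the place of the quadratic KPZ relation for cascades and
multiplicative chaos \cite{BS,DS,RV}.

The main work is in the lower bounds on dimension. We weight the flow
by a martingale attached to a point, restrict to an event that is
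typical in the weighted measure, and estimate second moments to obtain
a Frostman measure. This method was used for $SLE$ by Lawler
\cite{Law} and for multiplicative chaos by Berestycki \cite{Ber}. In
our setting there is no decomposition into independent scales, and two
arguments replace it. First, the correlation between the weights at
two points is written as a quadratic covariation, which can be bounded
path by path because the flow preserves order. Second, we measure
lengths relative to a small arc. The weighting then becomes invisible
to any finite set of Fourier modes as the arc shrinks, and this
upgrades positive probability to probability one.

The paper is organized as follows. Section \ref{flowsec} defines the
flow, explains the formulas, and states the theorems. Section
\ref{prelsec} collects covariance estimates. The lower bound is proved
in Section \ref{proofsec}, assuming an estimate for a single point
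that is established in Section \ref{onesec}. The last two sections
treat upper bounds, images of sets, and H\"older continuity.

\section{The flow and its exponents} \label{flowsec}

\subsection{Malliavin's diffusion}

We lift the circle $\R/2\pi\Z$ to $\R$. Let $e_1,e_2,\ldots$ be an
enumeration of the functions
\[ \frac{\cos kx}{\sqrt{k^3-k}},\qquad
   \frac{\sin kx}{\sqrt{k^3-k}},\qquad k=2,3,\ldots, \]
and let $B^1,B^2,\ldots$ be independent standard Brownian motions on a
complete probability space.

\begin{definition}
The {\em canonical diffusion} is the solution of
\begin{equation} \label{flow}
 d\psi_t(x)=\sum_j e_j(\psi_t(x))\,dB^j_t,\qquad \psi_0(x)=x .
\end{equation}
\end{definition}

The It\^o and Stratonovich forms of the equation agree, since
$\sum_j e_j^2$ is constant. We use the following existence theorem
\cite{Mal,Fang,AR}. For each $x$, equation \eqref{flow} has a unique
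strong solution. The solutions have a version that is continuous in
$(t,x)$ and such that every $\psi_t$ is an increasing homeomorphism of
$\R$ with $\psi_t(x+2\pi)=\psi_t(x)+2\pi$.

\begin{definition}
For $t,h>0$, let $E_t(h)$ be the set of $x$ such that
\[ \lim_{y\to x}\frac{\log|\psi_t(y)-\psi_t(x)|}{\log|y-x|}=h . \]
A {\em history} is a $C^2$ function $g:[0,t]\to(0,\infty)$ with
$g(0)=1$. We let $E(g)$ be the set of $x$ such that
\[ \lim_{y\to x}\ \sup_{0\le s\le t}\left|
 \frac{\log|\psi_s(y)-\psi_s(x)|}{\log|y-x|}-g(s)\right|=0 . \]
\end{definition}

\subsection{Heuristics} \label{heursec}

Suppose a short arc has length $e^{-R_s}$ at time $s$. We will see
that, approximately,
\[ dR_s=\tfrac12R_s\,ds+\sqrt{R_s}\,dW_s, \]
where $W$ is a Brownian motion. This is Feller's branching diffusion.
If $R_0$ is large, then typically $R_s\approx e^{s/2}R_0$. To make
$R_s\approx g(s)R_0$ instead, one adds the drift $\lambda(s)R_s$, at a
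cost in probability of $e^{-S(g)R_0}$, where
\begin{equation} \label{action}
 \lambda=\frac{g'}{g}-\frac12,\qquad
 S(g)=\frac12\int_0^t\lambda(s)^2\,g(s)\,ds .
\end{equation}

The cheapest histories with a given endpoint are the following. For
$b\in\R$, let
\begin{equation} \label{extremal}
 w_b(s)=(1+b)\,e^{s/2}-b,\qquad g_b(s)=e^{-s/2}\,w_b(s)^2 .
\end{equation}
We call $(b,t)$ {\em admissible} if $w_b(t)>0$. Since $w_b$ is
monotone and $w_b(0)=1$, the function $g_b$ is then a history on
$[0,t]$. Direct computation shows that \eqref{action} gives
$\lambda=\lambda_b:=b/w_b$, and that
\begin{equation} \label{riccati}
 \lambda_b'+\tfrac12\lambda_b+\tfrac12\lambda_b^2=0,\qquad
 S(g_b)=b^2\,(1-e^{-t/2})=\lambda_b(t)\,g_b(t)-b .
\end{equation}
For each $h>0$ there is exactly one admissible $(b,t)$ with
$g_b(t)=h$. For this $b$, the quantity $S(g_b)$ equals
\[ S_t(h):=\frac{(\sqrt h-e^{t/4})^2}{e^{t/2}-1}. \]
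The two solutions of $S_t(h)=1$ are $h_-(t)$ and $h_+(t):=1/h_-(t)$.
They correspond to
\begin{equation} \label{bcrit}
 b_\pm(t)=\pm(1-e^{-t/2})^{-1/2}.
\end{equation}

\subsection{Results}

We write $\hdim$ for Hausdorff dimension, with $\hdim\emptyset=0$.

\begin{theorem} \label{holder}
With probability one, the following holds for all $t>0$ and all
nondegenerate compact intervals $J$. Each of $\psi_t$ and
$\psi_t^{-1}$ is H\"older continuous on $J$ of every order less than
$h_-(t)$, and of no order greater than $h_-(t)$.
\end{theorem}

\begin{theorem} \label{spectrum}
Let $A\subset\R$ be a Borel set of dimension $D$, let $t,h>0$, and let
$g$ be a history. With probability one,
\[ \hdim[A\cap E(g)]=(D-S(g))_+,\qquad
   \hdim[A\cap E_t(h)]=(D-S_t(h))_+ . \]
In each case the set is empty if the expression in parentheses is
negative.
\end{theorem}

\begin{theorem} \label{kpz}
Let $A\subset\R$ be a Borel set of dimension $D$ and let $t>0$. With
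probability one,
\[ \hdim\psi_t(A)=\frac{D}{D+(1-D)\,e^{t/2}}. \]
\end{theorem}

\begin{remark}
The exceptional events in Theorems \ref{spectrum} and \ref{kpz} depend
on the data $A,t,h,g$. Theorem \ref{holder} makes no assertion about
H\"older continuity of order exactly $h_-(t)$.
\end{remark}

\section{Some preliminaries} \label{prelsec}

Intervals are compact and nondegenerate, and $|I|$ is the length of
$I$. We write $\|z\|$ for the distance from $z$ to $2\pi\Z$, and
$[f]_I$ for the average of $f$ over $I$. The symbol $O(1)$ denotes a
quantity bounded by a deterministic constant. Constants may depend on
the history $g$ and on its time interval $[0,t]$, but never on points
or spatial intervals.

\subsection{The covariance}

For intervals $I,I'$ of length at most $2\pi$, let
\[ \Gamma(I,I')=\sum_j[e_j']_I\,[e_j']_{I'},\qquad
   \ell(I)=\log\frac{2\pi}{|I|}. \]

\begin{lemma} \label{covlemma}
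There is a $C<\infty$ such that for all $u\in I$ and $v\in I'$,
\[ \Gamma(I,I')\le
 \min\left\{\ell(I),\,\ell(I'),\,\log\frac{2\pi}{\|u-v\|}\right\}+C. \]
If $I\cap I'\neq\emptyset$, then also
$\Gamma(I,I')\ge\min\{\ell(I),\ell(I')\}-C$.
\end{lemma}

\begin{proof}
The number $\Gamma(I,I')$ is the average over $(x,y)\in I\times I'$ of
$\kappa(x-y)$, where, with convergence in $L^2$,
\[ \kappa(z)=\sum_{k\ge2}\frac{k^2\cos kz}{k^3-k}
 =\sum_{k\ge1}\frac{\cos kz}{k}-\cos z+\sum_{k\ge2}\frac{\cos kz}{k^3-k}.\]
The first sum on the right is $-\log|2\sin(z/2)|$. Hence
$\kappa(z)=\log(1/\|z\|)+O(1)$.

For each $y$, the set $\{x\in I:\|x-y\|\le r\}$ has measure at most
$2r$. The average of $\kappa(\cdot-y)$ over $I$ is therefore at most
$\ell(I)+C$. By symmetry this gives the first two upper bounds. They
imply the third if one of the intervals has length at least
$\|u-v\|/3$. Otherwise $\|x-y\|\ge\|u-v\|/3$ on $I\times I'$, and the
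third bound again follows. If the intervals meet, then
$\|x-y\|\le2\max\{|I|,|I'|\}$ on $I\times I'$, which gives the lower
bound.
\end{proof}

\subsection{Relative lengths}

Write $I_s=\psi_s(I)$. By \eqref{flow},
\begin{equation} \label{length}
 d|I_s|=|I_s|\sum_j[e_j']_{I_s}\,dB^j_s .
\end{equation}
Fix an interval $J$ with $|J|\le2\pi$, which we call the {\em base}.
For $I\subset J$, let
\[ R_s(I)=\log\frac{|J_s|}{|I_s|}\ge0,\qquad
 N_s(I)=\sum_j\int_0^s\big([e_j']_{J_u}-[e_j']_{I_u}\big)\,dB^j_u . \]
If $|J|=2\pi$, then $|J_s|=2\pi$ for all $s$, and $R_s(I)=\ell(I_s)$.

It\^o's formula and Lemma \ref{covlemma} give
\begin{align}
 dR_s(I)&=\tfrac12\big[\Gamma(I_s,I_s)-\Gamma(J_s,J_s)\big]\,ds+dN_s(I)
 \nonumber\\
 &=\big[\tfrac12R_s(I)+O(1)\big]\,ds+dN_s(I). \label{sde}
\end{align}
Define $c_s(I,I')$ by $d\langle N(I),N(I')\rangle_s=c_s(I,I')\,ds$.
Each of $\Gamma(I_s,J_s)$, $\Gamma(I'_s,J_s)$ and $\Gamma(J_s,J_s)$
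equals $\ell(J_s)+O(1)$, so
\[ c_s(I,I')=\Gamma(I_s,I'_s)-\ell(J_s)+O(1). \]
The lemma now yields
\begin{equation} \label{cmeet}
 c_s(I,I')=\min\{R_s(I),R_s(I')\}+O(1)
 \qquad\mbox{if } I\cap I'\ne\emptyset .
\end{equation}
For arbitrary $I,I'\subset J$ and $x\in I$, $y\in I'$, it yields
\begin{equation} \label{cupper}
 c_s(I,I')\le\min\left\{R_s(I),\,R_s(I'),\,
 \log\frac{|J_s|}{\|\psi_s(x)-\psi_s(y)\|}\right\}+C .
\end{equation}

\subsection{The weights}

For a continuous local martingale $Z$ starting at $0$, let
$\Exp(Z)=\exp\{Z-\frac12\langle Z\rangle\}$. This is a positive
supermartingale. Given a history $g$, take $\lambda$ as in
\eqref{action} and set
\[ Z_s(I)=\int_0^s\lambda(u)\,dN_u(I),\qquad M_s(I)=\Exp(Z(I))_s . \]
Using \eqref{sde}, \eqref{cmeet} and integration by parts, we get
\begin{equation} \label{logM}
 \log M_s(I)=\lambda(s)R_s-\lambda(0)R_0
 -\int_0^s\big(\lambda'+\tfrac12\lambda+\tfrac12\lambda^2\big)R_u\,du+O(1),
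\end{equation}
where $R_s=R_s(I)$. The same computation, done with the first line of
\eqref{sde}, expresses $M_s(I)$ without stochastic integrals. In
particular, we may take it to be jointly measurable in the sample
point and the endpoints of $I$.

If $R$ is replaced by $mg$ in \eqref{logM} and $s=t$, the explicit
terms add up to $mS(g)$, because $g'=(\frac12+\lambda)g$. Hence, for
every $m\ge0$,
\begin{equation} \label{Msize}
 |\log M_t(I)-m\,S(g)|\le
 C\Big(1+\sup_{s\le t}|R_s(I)-m\,g(s)|\Big).
\end{equation}
For $g=g_b$ the integral in \eqref{logM} vanishes by \eqref{riccati},
and
\begin{equation} \label{Mb}
 \log M_s(I)=\lambda_b(s)\,R_s(I)-b\,R_0(I)+O(1),\qquad 0\le s\le t.
\end{equation}

\subsection{Hausdorff dimension}

We use two classical facts \cite[Chapter 8]{Mat}. If $A$ is Borel and
$0<\beta<\hdim A$, then some compact subset of $A$ carries a
probability measure $\nu$ with $\nu(I)\le C|I|^\beta$ for all
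intervals $I$. Conversely, if a compact set carries a nonzero measure
$\mu$ with $\iint|x-y|^{-\alpha}\mu(dx)\mu(dy)<\infty$, then its
dimension is at least $\alpha$. We need the first fact in a localized
form.

\begin{lemma} \label{frostlemma}
Suppose $A$ is Borel and $0<\beta<\hdim A$. For every integer $k\ge1$
there are an interval $J^k$ with $|J^k|\le1/k$ and a probability
measure $\nu_k$ with the following properties. The support of $\nu_k$
lies in $A$ and in the middle third of $J^k$, and
\[ \nu_k(I)\le6\,(|I|/|J^k|)^\beta\qquad\mbox{for all intervals } I. \]
\end{lemma}

\begin{proof}
Take $\nu$ as above. The supremum of $\nu(H)/|H|^\beta$ over intervals
with $|H|\le1/(3k)$ is positive and finite. Choose $H$ attaining at
least half of it. Let $J^k$ be the interval with middle third $H$, and
let $\nu_k$ be the normalized restriction of $\nu$ to $H$. Then
$\nu_k(I)\le2(|I\cap H|/|H|)^\beta$, and $3^\beta\le3$.
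\end{proof}

\section{Proof of the lower bound} \label{proofsec}

The goal of this section is the next statement. One ingredient,
Proposition \ref{onepoint}, is postponed to Section \ref{onesec}.

\begin{theorem} \label{lower}
If $A$ is a Borel set and $g$ is a history with $S(g)<\hdim A$, then
with probability one, $\hdim[A\cap E(g)]\ge\hdim A-S(g)$.
\end{theorem}

\subsection{The good event}

Let the base $J$ have length at most $1$, and let $x$ be in its middle
third. For $m=0,1,\ldots$, put $r_m=e^{-m}|J|/3$ and
\[ I^{m,+}=[x,x+r_m],\qquad I^{m,-}=[x-r_m,x],\qquad
   I^m(x)=I^{m,+}\cup I^{m,-}. \]
Note that
\begin{equation} \label{twosides}
 \min_\pm R_s(I^{m,\pm})-\log2\le R_s(I^m(x))\le\min_\pm R_s(I^{m,\pm}).
\end{equation}
Define
\[ \Delta_m(x)=\max_\pm\,\sup_{s\le t}|R_s(I^{m,\pm})-m\,g(s)|. \]
For a constant $a$ to be chosen, let
\[ G_n(x)=\{\Delta_m(x)\le a+m^{3/4}\mbox{ for }m=0,\ldots,n\},\qquad
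   M^n(x)=M_t(I^n(x)). \]

By a {\em test variable} we mean a nonnegative bounded function of
finitely many of the paths $B^j|_{[0,t]}$ that is Lipschitz in the
supremum norm.

\begin{proposition} \label{onepoint}
For every $\epsilon>0$ there is an $a<\infty$ such that for all
$J,x,n$ as above,
\begin{equation} \label{first}
 \E[M^n(x)\,1_{G_n(x)}]\ge1-\epsilon .
\end{equation}
For every test variable $F$ there is a $C_F<\infty$ such that for all
$J,x,n$,
\begin{equation} \label{invisible}
 \big|\E[M^n(x)\,F]-\E[F]\big|\le C_F\,|J| .
\end{equation}
\end{proposition}

For the rest of this section we fix $\epsilon$ and the corresponding
$a$. Constants may depend on them.

\subsection{Correlations}

\begin{lemma} \label{twopoint}
For every $\delta>0$ there is a $C<\infty$ such that for all $J$, all
$n$, and all distinct $x,y$ in the middle third of $J$,
\[ \E[M^n(x)\,M^n(y)\,1_{G_n(x)}]\le
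 C\left(\frac{|J|}{|x-y|}\right)^{S(g)+\delta}. \]
\end{lemma}

\begin{proof}
Let $m$ be the largest integer in $\{0,\ldots,n\}$ with
$|x-y|\le r_m$. Put
\[ I=I^n(x),\qquad H=I^m(x),\qquad I'=I^n(y). \]
Expanding the brackets gives the identity
\begin{equation} \label{product}
 M_t(I)\,M_t(I')=M_t(H)\;\Exp\big(Z(I)+Z(I')-Z(H)\big)_t\;e^{V},
\end{equation}
where $V=\langle Z(I)-Z(H),Z(I')-Z(H)\rangle_t$. Explicitly,
\[ V=\int_0^t\lambda(s)^2
 \big[c_s(I,I')-c_s(H,I')+c_s(H,H)-c_s(I,H)\big]\,ds. \]
The middle factor on the right of \eqref{product} has expectation at
most one. We bound the other two factors pathwise on $G_n(x)$. By
\eqref{Msize} and \eqref{twosides},
\[ \log M_t(H)\le m\,S(g)+C(1+m^{3/4}). \]

It remains to consider $V$. Since $I\subset H$ and $y\in H\cap I'$,
\eqref{cmeet} gives
\[ c_s(H,H)-c_s(I,H)=O(1),\qquad
   c_s(H,I')=\min\{R_s(H),R_s(I')\}+O(1). \]
We claim that on $G_n(x)$,
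\begin{equation} \label{claim}
 c_s(I,I')\le R_s(H)+C(1+m^{3/4}),\qquad 0\le s\le t.
\end{equation}
If $m=n$, then $I=H$ and this is contained in \eqref{cupper}. If
$m<n$, then $y$ lies outside $I^{m+1}(x)+2\pi\Z$. The flow preserves
order and commutes with translation by $2\pi$, so
\[ \|\psi_s(x)-\psi_s(y)\|\ge\min_\pm|\psi_s(I^{m+1,\pm})| . \]
By \eqref{cupper}, $c_s(I,I')\le\max_\pm R_s(I^{m+1,\pm})+C$. On
$G_n(x)$, both this maximum and $R_s(H)$ are within $C(1+m^{3/4})$ of
$m\,g(s)$. This proves \eqref{claim}.

We also have $c_s(I,I')\le R_s(I')+C$ by \eqref{cupper}. Together with
\eqref{claim}, this shows that
\[ c_s(I,I')-c_s(H,I')\le C(1+m^{3/4}). \]
Hence $V\le C(1+m^{3/4})$ on $G_n(x)$. The expectation in the lemma is
therefore at most $\exp\{mS(g)+C(1+m^{3/4})\}$. Since
$e^m\le|J|/|x-y|$, the result follows.
\end{proof}

\subsection{The Frostman measures}

Fix $\beta$ and $\alpha$ with $S(g)<\beta<\hdim A$ and
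$0<\alpha<\beta-S(g)$. Take $J^k$ and $\nu_k$ from Lemma
\ref{frostlemma}. Using $J^k$ as the base, define
\[ \mu_{k,n}(dx)=M^n(x)\,1_{G_n(x)}\,\nu_k(dx). \]
Let $X_{k,n}$ be the total mass of $\mu_{k,n}$, and let
\[ Y_{k,n}=\iint\left(\frac{|J^k|}{|x-y|}\right)^\alpha
 \mu_{k,n}(dx)\,\mu_{k,n}(dy). \]
Choose $\delta>0$ with $\alpha+S(g)+\delta<\beta$. From \eqref{first},
Lemma \ref{twopoint} and the bound on $\nu_k$, we obtain
\begin{equation} \label{moments}
 \E[X_{k,n}]\ge1-\epsilon,\qquad X_{k,n}^2\le Y_{k,n},\qquad
 \E[Y_{k,n}]\le C .
\end{equation}
It is important that $C$ depends on neither $k$ nor $n$.

Let $\Omega_1$ be the event that, for some positive integers $k$ and
$L$,
\[ X_{k,n}\ge1/L\quad\mbox{and}\quad Y_{k,n}\le L\qquad
 \mbox{for infinitely many } n. \]
On $\Omega_1$, a subsequence of the measures $\mu_{k,n}$ converges
weakly to a nonzero measure $\mu$. By lower semicontinuity, $\mu$ has
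finite $\alpha$-energy. The sets $\{x:G_n(x)\mbox{ holds}\}$ are closed
and decrease with $n$. Hence every $x$ in the support of $\mu$ belongs
to $A$ and satisfies $\Delta_m(x)\le a+m^{3/4}$ for all $m$. Such an
$x$ is in $E(g)$. Indeed, $\log|\psi_s(J^k)|$ is bounded for $s\le t$,
and monotonicity of $\psi_s$ handles the radii between $r_{m+1}$ and
$r_m$. Therefore
\begin{equation} \label{onomega}
 \hdim[A\cap E(g)]\ge\alpha\qquad\mbox{on }\Omega_1 .
\end{equation}

\subsection{Probability one}

We now show that $\Prob(\Omega_1)\ge1-\epsilon$. Let $\Omega_0$ be the
complement of $\Omega_1$. For fixed $k$ and $L$, the variable
$X_{k,n}1\{Y_{k,n}\le L\}$ is bounded by $\sqrt L$. On $\Omega_0$ its
upper limit as $n\to\infty$ is at most $1/L$. Also, by
\eqref{moments},
\[ \E[X_{k,n};Y_{k,n}>L]\le\E[Y_{k,n}]/\sqrt L\le C/\sqr L. \]
Letting $n\to\infty$ and then $L\to\infty$, we see that
$\E[X_{k,n};\Omega_0]\to0$. Choose $n_k$ so that $X_k:=X_{k,n_k}$
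satisfies $\E[X_k;\Omega_0]\le1/k$.

The variables $X_k$ are bounded in $L^2$ and are measurable with
respect to the Brownian motions up to time $t$. Let $X$ be a weak
subsequential limit. Then
\[ \E[X]\ge1-\epsilon,\qquad \E[X;\Omega_0]=0. \]
If $F$ is a test variable, \eqref{invisible} gives
\[ \E[X_kF]\le\int\E[M^{n_k}(x)\,F]\,\nu_k(dx)\le\E[F]+C_F/k . \]
Thus $\E[XF]\le\E[F]$. Test variables are dense among the nonnegative
$L^2$ functions of the Brownian motions up to time $t$, so $X\le1$
almost surely. It follows that
\[ 1-\epsilon\le\E[X;\Omega_1]\le\Prob(\Omega_1). \]
Since $\epsilon$ is arbitrary, \eqref{onomega} shows that
$\hdim[A\cap E(g)]\ge\alpha$ almost surely. Letting $\alpha$ increase
to $\hdim A-S(g)$ along a sequence proves Theorem \ref{lower}. \qed

\section{Estimates for a single point} \label{onesec}

Here we prove Proposition \ref{onepoint}. Fix $J,x,n$, and write
$I=I^n(x)$ and $M_s=M_s(I)$.

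\subsection{The weighted measure}

\begin{lemma}
The process $M_s$, $0\le s\le t$, is a martingale.
\end{lemma}

\begin{proof}
For $L>R_0(I)$, let $\tau$ be the minimum of $t$ and the first time
that $R_s(I)=L$. By \eqref{cmeet}, $\langle Z(I)\rangle_\tau$ is
bounded, so $M_{s\wedge\tau}$ is a martingale. Let $\Q_L$ be the
measure with density $M_\tau$. By Girsanov's theorem, \eqref{sde} and
\eqref{cmeet}, the drift of $R_s(I)$ under $\Q_L$ before time $\tau$
is $(\frac12+\lambda)R_s(I)+O(1)$. Gronwall's inequality bounds the
$\Q_L$-expectation of $R_\tau(I)$ uniformly in $L$. Since $R\ge0$, it
follows that $\Q_L\{R_\tau(I)=L\}\to0$ as $L\to\infty$. Therefore
\[ \E[M_t]\ge\E[M_\tau;R_\tau(I)<L]=\Q_L\{R_\tau(I)<L\}\longrightarrow1. \]
\end{proof}

Let $\Q$ be the probability measure with density $M_t$. Under $\Q$,
\begin{equation} \label{girsanov}
 dB^j_s=\lambda(s)\big([e_j']_{J_s}-[e_j']_{I_s}\big)\,ds+d\tilde B^j_s,
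\end{equation}
where the $\tilde B^j$ are independent standard Brownian motions.

\subsection{The estimate \eqref{first}}

Fix $m\le n$. Let $R^\pm_s=R_s(I^{m,\pm})$ and
$\rho_s=\max_\pm|R^\pm_s-m\,g(s)|$. Under $\Q$,
\[ dR^\pm_s=\big[\tfrac12R^\pm_s+\lambda(s)\,c_s(I^{m,\pm},I)+O(1)\big]\,ds
 +d\tilde N^\pm_s, \]
where $\tilde N^\pm$ are local martingales with
$d\langle\tilde N^\pm\rangle_s=[R_s^\pm+O(1)]\,ds$.

The intervals $I^{m,\pm}$ meet $I$, so \eqref{cmeet} gives
\[ c_s(I^{m,\pm},I)=\min\{R_s^\pm,R_s(I)\}+O(1). \]
Since $I\subset I^m(x)$, \eqref{twosides} gives
$R_s(I)\ge\min_\pm R_s^\pm-\log2$. Consequently,
\[ |c_s(I^{m,\pm},I)-m\,g(s)|\le\rho_s+C . \]
Now $g'=(\frac12+\lambda)g$ and $\rho_0=\log3$. Subtracting the
equation for $mg$ from the equation for $R^\pm$, we get
\[ \rho_s\le C+C\int_0^s\rho_u\,du+\tilde N^*_s,\qquad
 \tilde N_s^*:=\max_\pm\sup_{u\le s}|\tilde N_u^\pm| . \]
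By Gronwall's inequality, $\rho_s\le C_1(1+\tilde N_s^*)$ for $s\le t$.
We may assume that $C_1\ge1$.

Let $v\ge2C_1$. If $\rho$ reaches $v$ at a first time $\tau\le t$, then
$\tilde N^*_\tau\ge v/(2C_1)$, while
$\langle\tilde N^\pm\rangle_\tau\le C(m+v)$. The exponential inequality
for continuous local martingales therefore gives a $c>0$ such that
\[ \Q\{\Delta_m(x)\ge v\}\le4\exp\left\{-\frac{c\,v^2}{m+v}\right\}. \]
Take $v=a+m^{3/4}$ with $a\ge2C_1$. Then $m+v\le2v^{4/3}$, and so
\[ 1-\Q[G_n(x)]\le4\sum_{m=0}^\infty
 \exp\left\{-\frac c2\,(a+m^{3/4})^{2/3}\right\}. \]
The right side does not depend on $J,x,n$ and tends to $0$ as
$a\to\infty$. This proves \eqref{first}.

\subsection{The estimate \eqref{invisible}}

By \eqref{length} and \eqref{girsanov}, the drift of $|J_s|$ under
$\Q$ is
\[ \lambda(s)\,|J_s|\,\big[\Gamma(J_s,J_s)-\Gamma(I_s,J_s)\big]. \]
The term in brackets is $O(1)$ by Lemma \ref{covlemma}. The martingale
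part of $|J_s|$ has bounded quadratic variation on $[0,t]$. Hence the
$\Q$-expectation of $|J_s|$ is at most $C|J|$ for $s\le t$.

Since $I_s\subset J_s$, the drift in \eqref{girsanov} is at most
$C\,|J_s|\sup|e_j''|$ in absolute value. For each $j$, the
$\Q$-expectation of $\sup_{s\le t}|B^j_s-\tilde B^j_s|$ is thus at most
$C_j|J|$. The law of $(\tilde B^j)$ under $\Q$ is the law of $(B^j)$
under $\Prob$, and a test variable is a Lipschitz function of finitely
many coordinates. This gives \eqref{invisible} and completes the proof
of Proposition \ref{onepoint}. \qed

\section{Upper bound and images of sets} \label{uppersec}

From now on we consider intervals $I$ with $|I|\le2\pi$ and use a base
of length $2\pi$ containing $I$. Thus $R_s(I)=\log(2\pi/|I_s|)$.

\begin{proof}[Proof of Theorem \ref{spectrum}]
The lower bound for $E(g)$ is Theorem \ref{lower}. For $E_t(h)$, choose
the admissible $(b,t)$ with $g_b(t)=h$. Then $E(g_b)\subset E_t(h)$ and
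$S(g_b)=S_t(h)$, so the lower bound again follows.

For the upper bounds, fix $\beta>D$ and $\epsilon>0$. For each
$j\ge1$, cover $A$ by countably many intervals whose lengths, raised
to the power $\beta$, sum to at most $2^{-j}$. Let ${\cal I}$ be the
union of these covers. Then $\sum_{I\in{\cal I}}|I|^\beta<\infty$, and
each point of $A$ lies in arbitrarily short members of ${\cal I}$.

Consider $E(g)$ first, and put $S=S(g)$. Call $I\in{\cal I}$
{\em selected} if
\[ \sup_{s\le t}|R_s(I)-g(s)R_0(I)|\le\epsilon R_0(I). \]
If $x\in E(g)$, then every sufficiently short member of ${\cal I}$
containing $x$ is selected, as one sees by splitting it at $x$. For a
selected interval, \eqref{Msize} gives
\begin{equation} \label{selected}
 \log M_t(I)\ge(S-C\epsilon)\,R_0(I)-C .
\end{equation}
Since $\E[M_t(I)]\le1$, the probability that $I$ is selected is at most
$C|I|^{S-C\epsilon}$. Hence, with probability one,
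\[ \sum_{I\ {\rm selected}}|I|^{\,\beta-S+C\epsilon}<\infty . \]
If the exponent is positive, it bounds $\hdim[A\cap E(g)]$. Otherwise
only finitely many intervals are selected, and $A\cap E(g)$ is empty.
Now let $\beta\downarrow D$ and $\epsilon\downarrow0$ along sequences.

For $E_t(h)$, put $S=S_t(h)$ and call $I$ selected if
$|R_t(I)-hR_0(I)|\le\epsilon R_0(I)$. Use the weight associated with
$g_b$. By \eqref{riccati}, $\lambda_b(t)h-b=S$, so \eqref{Mb} gives
\eqref{selected}. The rest of the argument is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kpz}]
For $0<\zeta\le1$, the pair $(-\zeta,t)$ is admissible. Put
\[ w(\zeta)=w_{-\zeta}(t)=\zeta+(1-\zeta)e^{t/2},\qquad
   p(\zeta)=\zeta/w(\zeta). \]
Then $\lambda_{-\zeta}(t)=-p(\zeta)$, and \eqref{Mb} implies
\[ \E\big[|I_t|^{p(\zeta)}\big]\le C\,|I|^\zeta . \]
If $D<\zeta\le1$, apply this to the family ${\cal I}$ above with
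$\beta=\zeta$. We find that $\sum_{I\in{\cal I}}|I_t|^{p(\zeta)}$ is
almost surely finite, so $\hdim\psi_t(A)\le p(\zeta)$. Letting
$\zeta\downarrow D$ gives the upper bound for $D<1$. For $D=1$ it is
trivial.

For the lower bound we may assume $D>0$. Take $b=-D$, so that
\[ h:=g_b(t)=e^{-t/2}\,w(D)^2,\qquad S_t(h)=D^2(1-e^{-t/2}). \]
By Theorem \ref{spectrum}, the set $A'=A\cap E_t(h)$ almost surely has
dimension
\[ D-S_t(h)=D\,e^{-t/2}\,w(D)=h\,p(D). \]
Given $\epsilon>0$, we can write $A'$ as a countable union of sets on
each of which
\[ |\psi_t(y)-\psi_t(x)|\ge|y-x|^{h+\epsilon}. \]
On the image of each such set, $\psi_t^{-1}$ is H\"older continuous of
order $1/(h+\epsilon)$. Therefore
$\hdim\psi_t(A')\ge h\,p(D)/(h+\epsilon)$, and we let
$\epsilon\downarrow0$.
\end{proof}

\section{H\"older continuity} \label{holdersec}

The next lemma gives the positive half of Theorem \ref{holder}. For
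$\psi_t$ itself, that half is essentially the result of Airault and Ren
\cite{AR}. We include the proof because it is short and applies to the
inverse and to all times at once.

\begin{lemma} \label{uniform}
With probability one, for all $s>0$ and $\epsilon>0$, every
sufficiently short interval $I$ satisfies
\[ |I|^{h_+(s)+\epsilon}\le|\psi_s(I)|\le|I|^{h_-(s)-\epsilon}. \]
\end{lemma}

\begin{proof}
Let ${\cal D}_n$ be the partition of $[0,2\pi]$ into $2^n$ equal
intervals, so that $R_0(I)=n\log2$ for $I\in{\cal D}_n$. Fix an
admissible pair $(b,t)$ and $\delta>0$, all rational, and use the
weight associated with $g_b$. The maximal inequality for positive
supermartingales gives
\[ \Prob\Big\{\sup_{s\le t}M_s(I)\ge2^{(1+\delta)n}
 \mbox{ for some } I\in{\cal D}_n\Big\}\le2^{-\delta n}. \]
By the Borel--Cantelli lemma and \eqref{Mb}, almost surely for all such
$b,t,\delta$ and all $s\le t$,
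\begin{equation} \label{dyadic}
 \limsup_{n\to\infty}\,\max_{I\in{\cal D}_n}
 \lambda_b(s)\,\frac{R_s(I)}{R_0(I)}\le1+b+\delta .
\end{equation}

Now fix any $s>0$. The pairs $(b_\pm(s),s)$ from \eqref{bcrit} are
admissible, and admissibility is an open condition. We may therefore
let $b\to b_\pm(s)$ and $\delta\to0$ in \eqref{dyadic}, choosing the
rational $t$ slightly larger than $s$. At $b=b_\pm(s)$, the number
$\lambda_b(s)$ has the sign of $b$, and \eqref{riccati} gives
$1+b=\lambda_b(s)\,h_\pm(s)$. It follows that for large $n$, all the
ratios $R_s(I)/R_0(I)$ with $I\in{\cal D}_n$ lie within $\epsilon/2$ of
$[h_-(s),h_+(s)]$.

Modulo $2\pi$, a short interval contains a dyadic interval of
comparable length and is covered by two such intervals. This proves
the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
Since $h_+=1/h_-$, Lemma \ref{uniform} shows that $\psi_t$ and
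$\psi_t^{-1}$ are H\"older continuous of every order less than
$h_-(t)$.

For the converse, apply Theorem \ref{lower} to every interval with
rational endpoints and every history $g_b$ on $[0,T]$ for which $(b,T)$
is rational and admissible and $b^2(1-e^{-T/2})<1$. With probability
one, all of the sets $E(g_b)$ so obtained are dense in $\R$.

Let $t>0$ be arbitrary, and let $b$ be rational with
$b_-(t)<b<b_+(t)$. Then $(b,T)$ satisfies the conditions above for
some rational $T>t$. Hence $E_t(g_b(t))$ is dense. As $b$ ranges over
these rationals, $g_b(t)$ comes arbitrarily close to both $h_-(t)$ and
$h_+(t)$.

If $x\in E_t(h)$, then $\psi_t$ is not H\"older continuous of any order
greater than $h$ near $x$, and $\psi_t^{-1}$ is not H\"older continuous
of any order greater than $1/h$ near $\psi_t(x)$. Taking $h$ close to
$h_-(t)$ for the first assertion and close to $h_+(t)$ for the second
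completes the proof.
\end{proof}

\end{document}
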